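\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Lap}{\mathcal{L}}

\begin{document}

\title{Exact relation and correlation threshold between the Shannon\\ and the Von Neumann entropy of random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Shannon and the Von Neumann entropy of random networks have been observed to correlate when the expected degrees are heterogeneous. We prove this and determine how much heterogeneity is needed. At average degree $c$ the two entropies obey a linear law up to a bounded remainder, which we compute for dense and for sparse networks. At every finite $c$, both entropies decrease strictly under a mean-preserving spread of the expected degrees. Within one ensemble, let $\varrho$ be the correlation between the information content of a network and its Von Neumann entropy, controlling for the number of links. Let $v$ be the variance of the logarithm of the expected degree at the end of a random link. When all link probabilities are small, $\varrho\to0$ if and only if $cv\to0$, and $\varrho\to1$ if and only if $cv\to\infty$. In dense networks $\varrho^2=2cv/(1+2cv)+o(1)$.
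\end{abstract}
\maketitle

\section{Introduction}

The information carried by a network can be measured in a classical and in a quantum way. The Shannon entropy per node $S$ of an ensemble counts the typical networks compatible with a set of constraints \cite{Bianconi,AB}. The Von Neumann entropy $S_{VN}$, introduced for graphs by Braunstein, Ghosh and Severini \cite{BGS}, treats the normalized Laplacian of a single network as a density matrix. Nothing in these definitions suggests that one quantity should determine the other.

Nevertheless, Anand and Bianconi \cite{AB} found numerically a linear relation between them in scale-free ensembles of fixed average degree. Anand, Bianconi and Severini \cite{ABS} attributed the correlation to the heterogeneity of the expected degrees. Their evidence consists of a leading-order calculation for dense networks, an effective medium approximation for sparse ones, and simulations. It leaves open how accurate the relation is, whether it holds at every average degree, and how much heterogeneity it requires.

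The rigorous results that we know of address neighboring questions. The leading order of $S_{VN}$ is known for dense Erd\H{o}s--R\'enyi and multipartite random graphs \cite{Du,Hu}. Liu, Fu, Wang and Zhou \cite{Liu} proved that $S_{VN}$ lies below the entropy of the normalized degree sequence by at most $1/k_{\min}\le1$ nat, where $k_{\min}$ is the least positive degree. This accounts for the leading dependence on the degrees. In a sparse network, however, the error allowed is as large as the effect to be explained. Bordenave and Lelarge \cite{BL} proved the convergence of sparse Laplacian spectra and the validity of the cavity equations, but these do not by themselves compare different ensembles or control fluctuations.

Here we answer the three questions. First, the two entropies satisfy a linear law with a remainder between $0$ and $2$ (Theorem \ref{t:lin}), whose limit we find in dense and in sparse networks (Theorems \ref{t:dense} and \ref{t:sparse}). Second, increasing the heterogeneity lowers both entropies strictly, however small the average degree (Theorem \ref{t:order}). Third, their correlation within an ensemble is governed by the single parameter $cv$, for which we give necessary and sufficient conditions (Theorem \ref{t:corr}). The proofs rest on one estimate: the change of $\Tr\,\Lap\ln\Lap$ on adding a link is an integral of effective resistances, and these are controlled by the two degrees involved.

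Sections II and III introduce the two entropies, and Sec.~IV contains the resistance estimates. The linear law is derived in Sec.~V, and its remainder is evaluated in Secs.~VI and VII. Section VIII treats the correlation, and Sec.~IX concludes. Two technical lemmas are proved in the appendices.

\section{Shannon entropy of the canonical ensemble with given expected degrees}

Fix expected degrees $q_1,\dots,q_N>0$. We write $\avg{\cdot}$ for the average over nodes and $\E$ for the ensemble average, and set
\begin{equation}
c=\avg{q},\qquad W=cN,\qquad f_i=q_i/W,\qquad p_{ij}=q_iq_j/W .
\end{equation}
The links $a_{ij}$, $i<j$, are present independently with probability $p_{ij}$ \cite{CL,ABS}. There are no loops, so the degree $k_i$ has mean $q_i-p_{ii}$. The number of links is $m$. Throughout we assume, for a constant $B$,
\begin{equation}
p_*\equiv q_{\max}^2/W\le1,\qquad \avg{q^{-1/2}}\le B .
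\label{ass}
\end{equation}
The first condition is the structural cutoff of Ref.~\cite{ABS}. The second says that few nodes have almost vanishing expected degree, and it admits exponential and power-law distributions. Together they give $c\ge B^{-2}$, $(BN)^{-2}\le q_i\le N$ and $f_i\le W^{-1/2}$. Constants implied by $O(\cdot)$ may depend on $B$, while $C$ denotes absolute constants. Limits are taken as $N\to\infty$.

We call a sequence of ensembles \emph{sparse} if the empirical distribution of the $q_i$ converges weakly to a law $\nu$ and $c$ converges to the finite mean of $\nu$. By (\ref{ass}), $\nu$ has no atom at zero. We call it \emph{dense} if $p_*\to0$ and, for every fixed $\beta$, only $o(N)$ nodes have $q_i\le\beta$. The divergence of the degrees may be arbitrarily slow.

The $f_i$ form the distribution of the end of a random link, and we use it to define
\begin{equation}
\mu=\sum_if_i\ln q_i,\qquad \xi_i=\ln q_i-\mu,\qquad v=\sum_if_i\xi_i^2,\qquad \kappa=\sum_if_iq_i .
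\end{equation}
Thus $c\mu=\avg{q\ln q}$, and $v=0$ exactly for homogeneous (Poisson) networks.

A network $G$ of probability $\mathcal P(G)$ has information content $I=-\ln\mathcal P(G)$, and $S=\E I/N$. A link of probability $p$ contributes $p\ln(e/p)+O(p^2)$ to $\E I$. Moreover
\[
\sum_{i,j}p_{ij}\ln\frac{e}{p_{ij}}=W\ln(eW)-2W\mu,\qquad \sum_{i,j}p_{ij}^2=\kappa^2,\qquad \sum_ip_{ii}=\kappa .
\]
The diagonal terms of the first sum add up to $O(\kappa\ln N)$. We recover the known expression \cite{Bianconi,ABS}, with an error bound:
\begin{equation}
S=\frac c2\ln(eW)-c\mu+O\!\left(\frac{\kappa^2+\ln^2N}{N}\right).
\label{S}
\end{equation}

\section{Von Neumann entropy}

Let $\mathcal D=\mathrm{diag}(k_i)$ and let $\Lap=\mathcal D-(a_{ij})$ be the Laplacian. The entropy of the density matrix $\Lap/2m$ is
\begin{equation}
S_{VN}=\ln 2m-\frac{F}{2m},\qquad F=\Tr\,\Lap\ln\Lap ,
\label{VN}
\end{equation}
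with $S_{VN}=0$ if $m=0$. We split $F$ into three parts:
\begin{equation}
\Gamma=F-\sum_ik_i\ln k_i,\qquad K=\sum_i\varphi_{q_i}(k_i),\qquad U=\sum_ik_i\xi_i ,
\end{equation}
where $\varphi_q(k)=k\ln(k/q)-k+q$. Here $\Gamma$ measures the difference between spectrum and degrees, $K$ measures the fluctuation of the degrees, and $U$ is linear in the links. With $T=\Gamma+K$,
\begin{equation}
F=T+U+2m(\mu+1)-W .
\label{split}
\end{equation}
The quantity $T$ is the quantum relative entropy of $\Lap$ with respect to the classical, diagonal matrix $\mathrm{diag}(q_i)$, in its form for unnormalized matrices. Its mean per node,
\begin{equation}
\Delta_N=\E T/N,
\end{equation}
will be the remainder in the linear law.

For a function $X$ of the network, let $\nabla_{ij}X$ be its value with the link $ij$ present minus its value with that link absent. Put $w_{ij}=p_{ij}(1-p_{ij})$. Since the links are independent,
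\begin{equation}
\frac{\partial\,\E X}{\partial p_{ij}}=\E\nabla_{ij}X,\qquad \Cov(a_{ij},X)=w_{ij}\E\nabla_{ij}X,\qquad \Var X\le\sum_{i<j}w_{ij}\E(\nabla_{ij}X)^2 .
\label{ES}
\end{equation}
The last relation is the Efron--Stein inequality \cite{ES}. In the orthogonal expansion of $X$ in products of centered link variables, the terms of order one and two have squared norms $\sum_ew_e(\E\nabla_eX)^2$ and $\sum_{e<e'}w_ew_{e'}(\E\nabla_e\nabla_{e'}X)^2$, where $e,e'$ run over pairs of nodes. We write $\|X\|^2=\E X^2$ and $\tau_{ij}=\E\nabla_{ij}T$.

\section{Laplacian resolvent and effective resistances}

This section applies to every network. For $t>0$ let $g=(\Lap+t)^{-1}$. Its entries are nonnegative and its rows sum to $1/t$. If each node is connected to ground by a conductance $t$, the effective resistance between $i$ and $j$ is $r_{ij}=g_{ii}+g_{jj}-2g_{ij}$. We use the variational principles
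\begin{equation}
\frac1{g_{ii}}=\min_{x:\,x_i=1}x^{\top}(\Lap+t)x,\qquad
r_{ij}=\max_x\left[2(x_i-x_j)-x^{\top}(\Lap+t)x\right].
\label{var}
\end{equation}
Let $g_i^0=1/(k_i+t)$. In the first principle, the vector supported on $i$ gives $1/g_{ii}\le k_i+t$. Discarding all links not incident to $i$ gives $1/g_{ii}\ge t+k_it/(1+t)$. Hence
\begin{equation}
0\le g_{ii}-g_i^0\le\frac{k_i}{t(k_i+t)(k_i+t+1)} .
\label{star}
\end{equation}
For nonadjacent $i,j$, take in the second principle the vector whose only nonzero entries are $x_i=g_i^0$ and $x_j=-g_j^0$. Together with $g_{ij}\ge0$ this gives
\begin{equation}
g_i^0+g_j^0\le r_{ij}\le g_{ii}+g_{jj}.
\label{r}
\end{equation}

The link with entropy is an integral formula of Coulson type \cite{Coulson}. Related comparisons of Laplacian determinants with degrees appear in the theory of tree entropy \cite{Lyons}.

\begin{lemma}\label{l:det}
(a) $\Gamma=\sum_i\Gamma_i$, where $\Gamma_i=\int_0^\infty t\,(g_{ii}-g_i^0)\,dt$ and $0\le\Gamma_i\le k_i\ln(1+1/k_i)\le1$.

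(b) With degrees counted in the absence of the link $ij$,
\[
|\nabla_{ij}\Gamma|\le\epsilon(k_i)+\epsilon(k_j),\qquad \epsilon(k)=\frac{4\ln(k+2)}{k+1}.
\]

(c) $\nabla_{ij}F$ does not decrease when other links are added.
\end{lemma}

\emph{Proof.} For $x\ge0$ and $M\to\infty$,
\begin{equation}
\int_0^M\ln(x+t)\,dt=M\ln M-M+x(1+\ln M)-x\ln x+o(1).
\label{coul}
\end{equation}
Since $\Tr\,\Lap=\Tr\,\mathcal D$, it follows that $\Gamma=\int_0^\infty\ln[\det(\mathcal D+t)/\det(\Lap+t)]\,dt$. The integrand is $O(\ln(1/t))$ at zero and $O(t^{-2})$ at infinity. Integrating by parts and using (\ref{star}) proves (a).

Adding the link $ij$ is a rank-one perturbation, which multiplies $\det(\Lap+t)$ by $1+r_{ij}$. Therefore
\begin{equation}
\nabla_{ij}\Gamma=\int_0^\infty h_{ij}\,dt,\qquad h_{ij}=\ln\frac{(1+g_i^0)(1+g_j^0)}{1+r_{ij}},
\label{h}
\end{equation}
with all quantities evaluated without the link. Put $\omega_k(t)=\ln\{1+1/[t(k+t+1)]\}$. The lower bound in (\ref{r}) gives
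\[
h_{ij}\le-\ln\left[1-\frac1{(k_i+t+1)(k_j+t+1)}\right]\le\omega_{\min(k_i,k_j)}(t).
\]
The upper bound gives $1+r_{ij}\le(1+g_{ii})(1+g_{jj})$, and by (\ref{star})
\[
\frac{1+g_{ii}}{1+g_i^0}\le1+\frac{k_i}{t(k_i+t+1)^2}\le e^{\omega_{k_i}(t)} .
\]
Thus
\begin{equation}
|h_{ij}|\le\omega_{k_i}(t)+\omega_{k_j}(t).
\label{hb}
\end{equation}
For $t<1/(k+1)$ bound $\omega_k$ by $\ln\{1+1/[t(k+1)]\}$, and for larger $t$ by $1/[t(k+t+1)]$. Then $\int_0^\infty\omega_k\,dt\le\{2\ln2+\ln[1+(k+1)^2]\}/(k+1)\le\epsilon(k)$, which proves (b).

Finally, (\ref{coul}) gives $\nabla_{ij}F=\lim_M[2+2\ln M-\int_0^M\ln(1+r_{ij})\,dt]$. By (\ref{var}), adding links cannot increase $r_{ij}$. This proves (c). $\square$

Part (a) already sharpens the bound of Ref.~\cite{Liu} quoted in the Introduction. The entropy of the normalized degrees exceeds $S_{VN}$ by $\Gamma/2m$. If $n$ nodes are not isolated, the concavity of $k\ln(1+1/k)$ gives
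\begin{equation}
0\le-\sum_i\frac{k_i}{2m}\ln\frac{k_i}{2m}-S_{VN}\le\ln\left(1+\frac{n}{2m}\right)\le\ln2 .
\end{equation}
The bound $\ln(1+n/2m)$ is attained by every disjoint union of equal cliques.

\section{Linear relation between the two entropies}

Combining Lemma \ref{l:det}(b) with the Efron--Stein inequality controls the fluctuations of $T$. Let $\ell(q)=1+\max(0,-\ln q)$. The following lemma is proved in Appendix A.

\begin{lemma}\label{l:fl}
In every ensemble, $\Var\,T\le CN$ and $|\tau_{ij}|\le C[\ell(q_i)+\ell(q_j)]$. In dense ensembles,
\[
\E K=\frac N2+o(N),\qquad \Var\,T=\frac N2+o(N),\qquad \sum_{i<j}w_{ij}\tau_{ij}^2=o(N).
\]
\end{lemma}

\begin{theorem}\label{t:lin}
Under (\ref{ass}), $0\le\Delta_N\le2$ and
\begin{eqnarray}
c\,\E S_{VN}&=&c\ln W-\avg{q\ln q}-\Delta_N+O\!\left(\frac{(\kappa+\ln N)\ln N}{N}\right),\label{meanVN}\\
S&=&c\,\E S_{VN}-\frac c2\ln\frac We+\Delta_N+O\!\left(\frac{\kappa^2+\ln^2N}{N}\right).\label{law}
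\end{eqnarray}
\end{theorem}

\emph{Proof.} We have $0\le\varphi_q(k)\le(k-q)^2/q$ and $\E(k_i-q_i)^2\le q_i-p_{ii}+p_{ii}^2\le q_i$. Hence $0\le\E\varphi_{q_i}(k_i)\le1$, and Lemma \ref{l:det}(a) gives $0\le\Delta_N\le2$.

Let $z=2m/W$ and define
\[
Z=W(S_{VN}-\ln W+\mu)+T+U-(z-1)\E T .
\]
For $m>0$, Eqs.~(\ref{VN}) and (\ref{split}) give
\[
Z=W\left(\ln z-1+\frac1z\right)+\left(1-\frac1z\right)(T-\E T+U)-\frac{(z-1)^2}{z}\,\E T .
\]
Since $\E z=1-\kappa/W$ and $\kappa\le\sqrt W$, Chernoff's bound shows that $|z-1|\le W^{-1/2}\ln N$ except with a probability smaller than any power of $N$. On the exceptional event $|Z|\le N^{O(1)}$. Further, $\E U=-\sum_ip_{ii}\xi_i=O(\kappa\ln N)$ and $\Var\,U\le Wv=O(W\ln^2N)$. With $\Var\,T\le CN$ and $N=O(W)$, we obtain
\begin{equation}
\|Z\|=O(\ln^2N).
\label{Z}
\end{equation}
Taking the mean of $Z$ and dividing by $N$ gives (\ref{meanVN}). Comparison with (\ref{S}) gives (\ref{law}). $\square$

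The error in (\ref{law}) vanishes whenever $\kappa^2=o(N)$. This holds for all sparse ensembles, including scale-free ones with $2<\gamma\le3$. Indeed $\kappa\le\beta+\sqrt W\sum_{q_i>\beta}f_i$, and the last sum is small for large $\beta$.

The law also determines the slope $\eta$ that was fitted in Ref.~\cite{AB}. Take two sparse ensembles with $q_i=cx_i$, with the same $c$ and with fixed distributions of $x$ that have different values of $\avg{x\ln x}$. Their Shannon entropies differ by an amount proportional to $c$, while their remainders differ by at most $2$. The line through the two points $(S,\E S_{VN})$ therefore has limiting slope $\eta=1/c+O(1/c^2)$. The exponential decay of $\eta$ fitted at small $c$ cannot persist at large $c$.

\section{Dense networks}

Let $\Lambda(q,q')=(q-q')/(\ln q-\ln q')$ be the logarithmic mean, with $\Lambda(q,q)=q$. It satisfies $1/\Lambda(q,q')=\int_0^\infty dt/[(q+t)(q'+t)]$.

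\begin{theorem}\label{t:dense}
In dense ensembles,
\begin{equation}
\Delta_N=\frac{1+J}{2}+o(1),\qquad J=\frac1{cN^2}\sum_{i,j}\frac{q_iq_j}{\Lambda(q_i,q_j)} .
\end{equation}
\end{theorem}

\emph{Proof.} By Lemma \ref{l:fl} it suffices to show $\E\Gamma=NJ/2+o(N)$. Consider a node with $q_i\to\infty$ and put $t=\theta q_i$, with $\theta>0$ fixed. Let primes refer to the network with node $i$ removed, and let $a=(a_{iu})_{u\ne i}$, which is independent of that network. The Schur complement formula reads
\[
1/g_{ii}=k_i+t-\sigma,\qquad \sigma=a^{\top}(\Lap'+t+\mathrm{diag}\,a)^{-1}a .
\]
The inverse matrix here has nonnegative entries, and its diagonal entries are at least the reciprocals of those of the matrix itself. It is also bounded by $g'$ as a quadratic form. Hence
\[
\sigma_-\equiv\sum_u\frac{a_{iu}}{k_u'+1+t}\le\sigma\le a^{\top}g'a .
\]
By (\ref{star}) and the row sums of $g'$, the two bounds differ in mean by at most $2q_i/t^2+q_ip_*/t\to0$. Next,
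\[
\E\left|\frac1{k_u'+1+t}-\frac1{q_u+t}\right|\le\frac{\sqrt{q_u}+2}{t(q_u+t)}=O(t^{-3/2}),
\]
and $\sum_ua_{iu}/(q_u+t)$ has variance at most $q_i/t^2$. Therefore $\sigma-\bar\sigma\to0$ in probability, where $\bar\sigma=\sum_up_{iu}/(q_u+t)\le1/\theta$. Since also $k_i/q_i\to1$,
\[
q_i\,t\,(g_{ii}-g_i^0)-\frac{\theta\bar\sigma}{(1+\theta)^2}\to0\quad\text{in probability.}
\]
By (\ref{star}) the first term is at most $q_ik_i/(k_i+\theta q_i)^2\le1/(4\theta)$. Its mean is at most $C\min(1,\theta^{-2})$, because $k_i<q_i/2$ has exponentially small probability. Dominated convergence in $\theta$ gives
\[
\E\Gamma_i=\sum_up_{iu}\int_0^\infty\frac{t\,dt}{(q_i+t)^2(q_u+t)}+o(1).
\]
Both $\E\Gamma_i$ and the sum are at most $1$ for every node, so the $o(N)$ nodes of small expected degree contribute $o(N)$. Summing over $i$, symmetrizing in $i,u$ and integrating by parts yields $\frac12\sum_{i,u}p_{iu}/\Lambda(q_i,q_u)=NJ/2$. $\square$

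Since $\Lambda(q,q')\ge\sqrt{qq'}$, we have $0<J\le\avg{\sqrt q}^2/c\le1$, and $J=1$ only for homogeneous networks. The two examples of Ref.~\cite{ABS} can now be completed.

\begin{itemize}
\item \emph{Poisson networks.} Here $\Delta_N\to1$, the largest value possible in a dense ensemble.
\item \emph{Exponential networks.} Suppose that $x=q/c$ tends to a unit exponential variable. For two independent copies, $x+x'$ has mean $2$ and $y=(x-x')/(x+x')$ is independent of it and uniform on $[-1,1]$. Hence
\[
J\to\int_0^1(1-y^2)\frac{\mathrm{artanh}\,y}{y}\,dy=\frac{\pi^2}8-\frac12 .
\]
If $\kappa\ln N=o(N)$, Eq.~(\ref{meanVN}) becomes
\begin{equation}
\E S_{VN}=\ln N-\avg{x\ln x}-\frac1c\left(\frac14+\frac{\pi^2}{16}+o(1)\right).
\end{equation}
The first two terms are those found in Ref.~\cite{ABS}.
\end{itemize}

\section{Sparse network ensembles}

\subsection{The exact remainder}

In this section $c$ denotes the mean of $\nu$, and $\hat Q$ has the size-biased law $\hat\nu(dq)=q\,\nu(dq)/c$. For $t>0$ define the cavity conductance by the equation in distribution
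\begin{equation}
Y_t(q)=t+\sum_{j=1}^{k}\frac{Y_j}{1+Y_j},
\label{cav}
\end{equation}
where $k$ is Poisson with mean $q$ and the $Y_j$ are independent copies of $Y_t(\hat Q)$. This is the cavity equation of Refs.~\cite{ABS,BL} on the negative real axis. There it is a contraction, and no second moment of $\nu$ is needed. Appendix B proves the following lemma.

\begin{lemma}\label{l:loc}
Equation (\ref{cav}) has a unique solution in $[t,\infty)$. In a sparse ensemble, if $q_i\to q>0$, then $(k_i,1/g_{ii})$ converges in distribution to $(k,Y_t(q))$. If also $q_j\to q'>0$ with $j\ne i$, then $\tau_{ij}\to\tau(q,q')$, where
\begin{equation}
\tau(q,q')+\ln(qq')=\lim_{M\to\infty}\left[2\ln M-\int_0^M\E\ln\left(1+\frac1{Y_t(q)}+\frac1{Y_t'(q')}\right)dt\right]
\label{tau}
\end{equation}
and $Y_t'$ is an independent copy of $Y_t$.
\end{lemma}

\begin{theorem}\label{t:sparse}
In sparse ensembles, $\Delta_N$ converges to
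\begin{equation}
\Delta(\nu)=\int\nu(dq)\int_0^\infty t\left[\E\frac1{Y_t(q)}-\frac1{q+t}\right]dt .
\label{Delta}
\end{equation}
\end{theorem}

\emph{Proof.} Let $q_i\to q$. By (\ref{star}), $t(g_{ii}-g_i^0)\le\min(1,k_i/t^2)$. Lemma \ref{l:loc} and dominated convergence give
\[
\E\Gamma_i\to\int_0^\infty t\,\E\left[\frac1{Y_t(q)}-\frac1{k+t}\right]dt .
\]
Also $\E\varphi_{q_i}(k_i)\to\E\varphi_q(k)$, since the moments of $k_i$ stay bounded. Direct integration shows that
\[
\varphi_q(k)=\int_0^\infty t\left[\frac1{k+t}-\frac1{q+t}+\frac{k-q}{(q+t)^2}\right]dt .
\]
The integrand is nonnegative, and its last term has mean zero. Adding the two limits gives the inner integral in (\ref{Delta}). The contribution of each node lies in $[0,2]$, so the average over nodes converges as well. $\square$

The theorem requires only a finite mean degree. In particular, (\ref{law}) has a finite limiting remainder even when $\avg{q\ln q}$ diverges.

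\subsection{Sparse networks of increasing heterogeneity}

Increasing $q$ in (\ref{cav}) adds independent terms that are positive with positive probability. The integrand in (\ref{tau}) is therefore strictly decreasing in $q$ for every $t$. It follows that
\begin{equation}
A_\nu(q)=\ln q+\E\,\tau(q,\hat Q)\quad\text{is strictly increasing in }q.
\label{mono}
\end{equation}
This property orders the ensembles. Recall that $\tilde\nu$ is a mean-preserving spread of $\nu$ if $\int\phi\,d\nu\le\int\phi\,d\tilde\nu$ for all convex $\phi$. Set
\[
\Psi(\nu)=\int q\ln q\,\nu(dq)+\Delta(\nu).
\]
When $\avg{q\ln q}$ converges to the corresponding finite integral, Eq.~(\ref{meanVN}) gives $\E S_{VN}-\ln N\to\ln c-\Psi(\nu)/c$.

\begin{theorem}\label{t:order}
Let $\tilde\nu\ne\nu$ be a mean-preserving spread of $\nu$, and let $q\ln q$ and $q^{-1/2}$ be integrable under both laws. Then $\Psi(\tilde\nu)>\Psi(\nu)$.
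\end{theorem}

\emph{Proof.} By Strassen's theorem \cite{Strassen} there are variables $Q,\tilde Q$ with laws $\nu,\tilde\nu$ and $\E[\tilde Q\,|\,Q]=Q$. Let $\nu_s$ be the law of $Q_s=(1-s)Q+s\tilde Q$. Draw independent copies $(q_i,\tilde q_i)$ of the pair and cap them at $N^{1/3}$. By the strong law of large numbers we can fix a realization for which the empirical law of the pairs converges, together with the first moments, and (\ref{ass}) holds. The ensembles with $q_i(s)=(1-s)q_i+s\tilde q_i$ then satisfy (\ref{ass}) uniformly in $s$ and are sparse with limit $\nu_s$.

Let dots denote derivatives in $s$. Since $T=F-\sum_ik_i\ln q_i(s)-2m+W$, Eq.~(\ref{ES}) gives
\[
N\dot\Delta_N=\sum_{i\ne j}\dot q_if_j\tau_{ij}-\frac{\dot W}{W}\sum_{i<j}p_{ij}\tau_{ij}+\sum_i\dot q_if_i .
\]
The last two terms are $o(N)$ uniformly in $s$, by Lemma \ref{l:fl}, $\dot W=o(N)$ and $|\dot q_i|\le N^{1/3}$. In the first term, Lemma \ref{l:fl} and $q\ell(q)\le1+q$ give
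\[
|\dot q_i\tau_{ij}|\le C(1+q_i+\tilde q_i)\,\ell(q_j(s))\,\ln\frac{e}{s(1-s)} .
\]
This bound is uniformly integrable when $i$ is uniform and $j$ has law $f$, because $q\ell(q)^2\le C(1+q)$. It is also integrable in $s$. Lemma \ref{l:loc} and Theorem \ref{t:sparse} thus yield
\[
\Delta(\tilde\nu)-\Delta(\nu)=\int_0^1\E\big[(\tilde Q-Q)\,\{A_{\nu_s}(Q_s)-\ln Q_s\}\big]\,ds .
\]
The derivative of $\E[Q_s\ln Q_s]$ is $\E[(\tilde Q-Q)\ln Q_s]$. Adding its integral and conditioning on $Q$, we find
\[
\Psi(\tilde\nu)-\Psi(\nu)=\int_0^1\E\big[(\tilde Q-Q)\,\{A_{\nu_s}(Q_s)-A_{\nu_s}(Q)\}\big]\,ds .
\]
By (\ref{mono}) the expression inside the expectation is positive whenever $\tilde Q\ne Q$. $\square$

By (\ref{S}) and the strict convexity of $q\ln q$, the same spread lowers $S$ at fixed $c$. The two entropies therefore always move together. In particular, the distribution functions of two power laws with the same mean cross once, so the one with smaller exponent is a mean-preserving spread of the other. Along the scale-free family of Ref.~\cite{AB}, the limiting Von Neumann entropy is thus a strictly increasing function of the Shannon entropy, for every $c>0$ and over the whole range $\gamma>2$.

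\section{Correlation between the two entropies}

The linear law holds also for Poisson networks, so it does not isolate the role of heterogeneity. That role appears when we ask whether, within one ensemble, the networks of higher information content have higher Von Neumann entropy.

The information content $I$ has a trivial dependence on the number of links, which we remove. Let $\Pi$ be the orthogonal projection onto the random variables that have mean zero and are uncorrelated with $m$. The partial correlation coefficient is
\begin{equation}
\varrho=\frac{\E[\Pi I\cdot\Pi S_{VN}]}{\|\Pi I\|\,\|\Pi S_{VN}\|}.
\end{equation}
For $v=0$ we have $\Pi I=0$, and we set $\varrho=0$.

\begin{theorem}\label{t:corr}
Assume $p_*\to0$ and $cv\to\lambda\in[0,\infty]$. Then $\varrho\to0$ if $\lambda=0$, $\varrho\to1$ if $\lambda=\infty$, and $0<\liminf\varrho\le\limsup\varrho<1$ otherwise. Moreover $\varrho^2\ge1-C/(cv)-o(1)$, and in dense ensembles
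\begin{equation}
\varrho=\sqrt{\frac{2cv}{1+2cv}}+o(1).
\label{cross}
\end{equation}
\end{theorem}

Passing to subsequences shows that $\varrho\to0$ if and only if $cv\to0$, and that $\varrho\to1$ if and only if $cv\to\infty$.

\emph{Proof.} We may assume $v>0$.

\emph{Reduction to $U$ and $F$.} A linear statistic $X=\sum_ex_ea_e$ has $\|\Pi X\|^2=\min_b\sum_ew_e(x_e-b)^2$. For $U$ the coefficients are $\xi_i+\xi_j$. We have $\sum_{i,j}p_{ij}(\xi_i+\xi_j-b)^2=W(2v+b^2)$, and the diagonal carries at most a fraction $2\max_if_i$ of this sum. Hence
\begin{equation}
u^2\equiv\|\Pi U\|^2=Ncv\,(1+o(1)).
\label{u}
\end{equation}
Up to a constant, $-I$ is linear with coefficients $\ln p_{ij}-\ln(1-p_{ij})$. The first term is $\xi_i+\xi_j$ plus a constant. The second is a Lipschitz function of the first, with constant $p_*/(1-p_*)$. Thus $\|\Pi I+\Pi U\|=o(u)$.

By (\ref{split}), $\Pi F=\Pi U+\Pi T$, and by (\ref{Z}), $\|W\Pi S_{VN}+\Pi F\|=O(\ln^2N)$. Let $\varrho_0$ be the cosine of the angle between $\Pi U$ and $\Pi F$. Then $\varrho=\varrho_0+o(1)$ provided that $\|\Pi F\|^2/N$ stays bounded away from zero, which we shall see in each case below.

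The distance from $\Pi U$ to the line through $\Pi F$ is at most $\|\Pi T\|$. Lemma \ref{l:fl} and (\ref{u}) therefore give $1-\varrho_0^2\le C/(cv)$. If $\lambda=\infty$, then $\|\Pi T\|=o(u)$ and $u^2/N\to\infty$, so $\varrho\to1$.

\emph{Dense ensembles.} By Lemma \ref{l:fl}, the order-one component of $T$ has squared norm $o(N)$. As $m$ and $U$ are linear,
\[
\|\Pi T\|^2=N/2+o(N),\qquad \E[\Pi U\cdot\Pi T]=o(u\sqrt N).
\]
Hence $\|\Pi F\|^2=(u^2+N/2)(1+o(1))$ and $\varrho_0=u/\sqrt{u^2+N/2}+o(1)$. This is (\ref{cross}).

\emph{A dichotomy for $\lambda<\infty$.} Every subsequence now has a further subsequence that is dense or sparse. To see this, note that $\mu\ge\ln c$ by Jensen's inequality, and that for $\mu>\ln\beta$
\[
\#\{i:\alpha\le q_i\le\beta\}\,\alpha\,(\mu-\ln\beta)^2\le Ncv,\qquad \#\{i:q_i<\alpha\}\le B\sqrt\alpha\,N .
\]
If $\mu\to\infty$, these bounds show that the ensembles are dense. If $\mu$ is bounded, so are $c$, $v$ and $\avg{q\ln^2q}=c(v+\mu^2)$. The $q_i$ are then uniformly integrable, and a subsequence is sparse. It remains to treat this case, in which we may assume $v\to v_*<\infty$.

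\emph{Sparse ensembles: the nonlinear part.} Choose $0<\alpha<\beta$ such that at least half of the nodes have $q_i\in[\alpha,\beta]$. For three such nodes $i,j,l$, Lemma \ref{l:det}(c) gives $\nabla_{ij}\nabla_{il}F\ge0$. With probability at least $e^{-6\beta}$ the three nodes have no links other than $ij$ and $il$. On that event
\[
\nabla_{ij}\nabla_{il}F=3\ln3-4\ln2>0,
\]
because a path of two links has nonzero eigenvalues $1,3$ and a single link has nonzero eigenvalue $2$. There are of order $N^3$ such triples, each with $w_{ij}w_{il}$ of order $N^{-2}$. The order-two component of $F$ thus has squared norm at least $\delta N$ for some $\delta>0$. It is orthogonal to $1$, $m$ and $U$, so
\[
(1-\varrho_0^2)\,\|\Pi F\|^2\ge\delta N .
\]
On the other hand $\|\Pi F\|^2=O(N)$. Hence $\|\Pi F\|^2$ is of exact order $N$, and $\limsup\varrho<1$.

\emph{Sparse ensembles: the sign.} By (\ref{ES}),
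\begin{equation}
\E[\Pi U\cdot\Pi F]=u^2+\sum_{i<j}w_{ij}(\xi_i+\xi_j-b)\,\tau_{ij},
\label{cov}
\end{equation}
where $b$ is the mean of $\xi_i+\xi_j$ under the weights $w_{ij}$. These weights have total mass $Nc(1+o(1))/2$. Under them, $(q_i,q_j)$ converges to a pair of independent copies of $\hat Q$. The $\xi_i$ have bounded second moment, and by Lemma \ref{l:fl} all moments of $\tau_{ij}$ are bounded. We may therefore pass to the limit using Lemma \ref{l:loc}. We get $\mu\to\E\ln\hat Q$, $b\to0$ and
\[
\frac1N\E[\Pi U\cdot\Pi F]\to c\,\big[v_*-\Var(\ln\hat Q)\big]+c\,\Cov\big(\ln\hat Q,A_\nu(\hat Q)\big).
\]
The first term is nonnegative by Fatou's lemma. By (\ref{mono}), the second is positive unless $\hat Q$ is constant. If $v_*>0$, at least one of them is positive, so $\liminf\varrho>0$.

If $v_*=0$, then $\nu$ is concentrated at $c$ and $\sum w_{ij}[\tau_{ij}-\tau(c,c)]^2=o(N)$. Subtracting a constant from $\tau_{ij}$ does not change (\ref{cov}). By the Cauchy--Schwarz inequality and $u=o(\sqrt N)$, the right side of (\ref{cov}) is $o(u\sqrt N)$. Hence $\varrho\to0$. $\square$

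Three examples illustrate the threshold. In dense exponential networks $v\to\pi^2/6-1$, so $\varrho\to1$. In sparse scale-free networks $v\to(\gamma-2)^{-2}$, so the correlation is positive for every $\gamma>2$ and approaches $1$ as $\gamma\downarrow2$ at fixed $c$. Finally, take dense networks with $q_i=c+\sqrt c\,y_i$, where the $y_i$ are bounded and have mean zero and variance $s^2$. Then $\varrho^2\to2s^2/(1+2s^2)$. The correlation thus sets in when the spread of the expected degrees becomes comparable to the Poisson noise of the actual degrees.

\section{Conclusions}

The connection proposed in Ref.~\cite{ABS} holds, and it consists of two different effects. The averages of the two entropies are tied by a linear law whether or not the network is heterogeneous. The remainder in this law is the quantum relative entropy per node between the Laplacian and the classical matrix of expected degrees. Heterogeneity is what makes the two descriptions agree on individual networks. Their fluctuations are asymptotically proportional exactly when $cv\to\infty$, and asymptotically uncorrelated exactly when $cv\to0$.

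Some questions remain. Theorems \ref{t:dense} and \ref{t:corr} assume that all link probabilities tend to zero, and none of our ensemble results goes beyond the structural cutoff. In sparse ensembles with $0<\lambda<\infty$ we have shown that $\varrho$ stays strictly between $0$ and $1$, but we have not computed its limit. Since Sec.~IV applies to arbitrary networks, it may also be a starting point for ensembles with degree correlations or communities.

\appendix

\section{Derivation of the fluctuation estimates}

We prove Lemma \ref{l:fl}. Let $k_i^j=k_i-a_{ij}$ and
\[
\psi_q(k)=\varphi_q(k+1)-\varphi_q(k)=\int_k^{k+1}\ln(x/q)\,dx .
\]
Then
\begin{equation}
\nabla_{ij}T=\psi_{q_i}(k_i^j)+\psi_{q_j}(k_j^i)+\nabla_{ij}\Gamma .
\label{dT}
\end{equation}
Write $q=q_i$ and $k=k_i^j$. This is a sum of independent Bernoulli variables with mean in $[q-2,q]$.

If $q\le8$, then $|\psi_q(k)|\le|\ln q|+1+\ln(k+1)$. Hence $\E\psi_q^2\le C\ell(q)^2$, while $\epsilon(k)\le C$.

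If $q>8$, the event $k<q/2$ has probability at most $e^{-q/C}$, and on it $|\psi_q|\le1+\ln q$. Off this event, $|\psi_q|\le2(|k-q|+1)/q$ and
\[
\left|\psi_q-\frac{k+1/2-q}{q}\right|\le C\,\frac{(|k-q|+1)^2}{q^2}.
\]
Since $\epsilon$ is decreasing, it follows that
\[
\E\psi_q^2\le C/q,\qquad |\E\psi_q|\le C/q,\qquad \E\epsilon(k)^2\le C(\ln q)^2/q^2 .
\]

These estimates and Lemma \ref{l:det}(b) give the bound on $\tau_{ij}$. They also give, for every node,
\begin{equation}
\sum_{j\ne i}p_{ij}\,\E\psi_{q_i}(k_i^j)^2\le C,\qquad
\sum_{j\ne i}p_{ij}\Big\{[\E\psi_{q_i}(k_i^j)]^2+\E\epsilon(k_i^j)^2\Big\}\le\chi(q_i),
\label{chi}
\end{equation}
where $\chi$ is a fixed bounded function that tends to zero at infinity. Inserting (\ref{dT}) in the Efron--Stein inequality yields $\Var\,T\le CN$.

In a dense ensemble $\sum_i\chi(q_i)=o(N)$. Hence $\Var\,\Gamma=o(N)$ and $\sum w_{ij}\tau_{ij}^2=o(N)$. The degrees $k_i$ and $k_j$ share only the variable $a_{ij}$, so
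\[
\Cov\big(\varphi_{q_i}(k_i),\varphi_{q_j}(k_j)\big)=w_{ij}\,\E\psi_{q_i}(k_i^j)\,\E\psi_{q_j}(k_j^i).
\]
By (\ref{chi}) these covariances sum to $o(N)$.

Each $\varphi_{q_i}(k_i)$ has mean at most $1$, and variance at most $C$ by (\ref{ES}) and (\ref{chi}). If $q_i\to\infty$ and $p_*\to0$, then $(k_i-q_i)/\sqrt{q_i}$ converges with all moments to a standard Gaussian $\zeta$. Thus $\varphi_{q_i}(k_i)\to\zeta^2/2$ in distribution. The bound $\varphi_q\le(k-q)^2/q$ shows that the mean and the variance converge too, both to $1/2$. Therefore $\E K$ and $\Var\,K$ equal $N/2+o(N)$, and so does $\Var\,T$.

\section{Derivation of the cavity equations}

We prove Lemma \ref{l:loc}. Consider the random tree whose root has mark $q$, and in which a node of mark $x$ has a Poisson number of children, of mean $x$, with independent marks of law $\hat\nu$. Assign arbitrary values $Y\in[t,\infty]$ at depth $d$, and propagate them to the root by
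\begin{equation}
Y_i=t+\sum_{j\ \text{child of}\ i}\frac{Y_j}{1+Y_j}.
\label{rec}
\end{equation}
At depth $d$, $\ln[Y/(1+Y)]$ ranges over an interval of length $\ln(1+1/t)$. Its derivative with respect to $\ln Y$ is at most $1/(1+t)$. Moreover, $\ln Y_i$ changes by no more than the largest change in the logarithm of a summand. The dependence of $\ln Y$ at the root on the boundary values is therefore at most
\begin{equation}
(1+t)^{-(d-1)}\ln(1+1/t).
\label{contr}
\end{equation}
The possible values at the root form nested intervals, which shrink to a point $Y_t(q)$. This proves existence and uniqueness in (\ref{cav}).

Next we use the standard branching approximation of inhomogeneous random graphs \cite{BJR}. Let $q_i\to q$ in a sparse ensemble. The marks of the neighbors of $i$ come from independent trials with uniformly vanishing probabilities. Their intensity $q_i\sum_{j\ne i}f_j\delta_{q_j}$ converges to $q\hat\nu$, so they converge to a Poisson process. Excluding finitely many nodes does not change this limit, because $\max_jf_j\to0$. A further link between two discovered nodes with bounded marks has probability $O(1/N)$. By induction on $d$, the ball of radius $d$ around $i$ converges to the first $d$ generations of the tree. The balls around two distinct nodes converge to independent trees and are disjoint with probability tending to one.

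Suppose that the ball of radius $d$ around $i$ is a tree. In the first principle (\ref{var}), deleting the links outside the ball can only lower the minimum. Imposing $x=0$ at distance $d$ and beyond can only raise it. Since
\[
\min_{x_j}\,[(x_i-x_j)^2+Y_jx_j^2]=x_i^2\,\frac{Y_j}{1+Y_j},
\]
the two resulting bounds on $1/g_{ii}$ are given by (\ref{rec}) with boundary values $t$ and $\infty$. By (\ref{contr}), $1/g_{ii}$ converges in distribution to $Y_t(q)$, jointly with $k_i$.

For $r_{ij}$, computed without the link $ij$, we have the upper bound $g_{ii}+g_{jj}$. For a lower bound, restrict the second principle (\ref{var}) to vectors supported within distance $d-1$ of $i$ or $j$. If the two balls are disjoint trees, this gives the sum of the two values of $1/Y$ with infinite boundary condition. Hence $r_{ij}\to1/Y_t(q)+1/Y_t'(q')$ in distribution, jointly with the degrees.

By (\ref{hb}), $|h_{ij}|\le2\omega_0(t)$, which is integrable. We can therefore pass to the limit in the means of (\ref{h}) and (\ref{dT}). Finally,
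\[
\ln M-\int_0^M\ln\left(1+\frac1{k+t}\right)dt=\psi_q(k)+\ln q+O\!\left(\frac{k+1}{M}\right).
\]
Applying this identity to the two Poisson degrees cancels the numerator of (\ref{h}) and gives (\ref{tau}).

\end{document}
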